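\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathcal K}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\Gram{\operatorname{Gram}}
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant
\let\om\omega
\let\La\Lambda
\let\eps\varepsilon

\begin{document}

\title[Stokes bases with large equivariant parameters]
{Stokes bases and K-theory for a projective space with large equivariant parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equivariant quantum differential equation and the qKZ equations of $P^{n-1}$ when the quantum and the equivariant parameters go to infinity together. For every semisimple direction at infinity and every half-plane we construct a Stokes basis, given by convergent series with integer coefficients in equivariant K-theory. For all but countably many half-planes this basis is unique, and it extends to a wider sector exactly when the series terminate. It is then an exceptional basis, and it changes by a mutation at a simple wall. For every $n\ge3$ we find an open set of directions in which the series generically do not terminate and the Stokes rays are dense.

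The theorem of V.\,Tarasov and A.\,Varchenko on Stokes bases concerns the directions in which the equivariant parameters vanish.
\end{abstract}

\keywords{Equivariant quantum differential equation, qKZ equations, Stokes bases, equivariant K-theory, mutations}
\subjclass[2020]{14N35, 34M40, 34M60}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Let the torus $T=(\C^\times)^n$ act diagonally on $P^{n-1}$, $n\ge2$. The equivariant quantum differential equation and the qKZ difference equations of $P^{n-1}$ are
\begin{equation}\label{joint}
p\,\frac{\partial I}{\partial p}=x*_{p,z}I,\qquad
I(p,z_1,\dots,z_a-1,\dots,z_n)=K_a(p,z)\,I(p,z),
\end{equation}
where $a=1,\dots,n$. Here $I$ takes values in equivariant cohomology, $z=(z_1,\dots,z_n)$ are the equivariant parameters, and $K_a$ are the operators defined in \cite[Section 3]{TV}.

V.\,Tarasov and A.\,Varchenko \cite{TV} labeled solutions of \eqref{joint} by classes in equivariant K-theory. Their main theorem says that for fixed $z$ and $p\to\infty$ the Stokes bases correspond to explicit exceptional bases, related by a braid group action. This is the equivariant form of a prediction of B.\,Dubrovin \cite{D}, proved for $P^{n-1}$ by D.\,Guzzetti \cite{Gu}. G.\,Cotti and A.\,Varchenko lifted these bases to exceptional collections, identified the Stokes matrices with Gram matrices \cite{CV1}, and treated Grassmannians \cite{CV2}. In these works on Stokes bases $z$ stays fixed.

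System \eqref{joint} is a system in $n+1$ variables. Put $s^n=(-1)^np$. The regime of fixed $z$ covers only the directions $(s,0)$ at infinity in the space of points $(s,z)$. In this paper we let $(s,z)$ go to infinity in any direction such that $s\ne0$ and the equation $\prod_a(z_a-t)=s^n$ has simple roots. No condition is imposed on the position of $z_1,\dots,z_n$ in the plane. Equivalently, we fix arbitrary equivariant parameters and send Planck's constant to zero.

We prove that every open half-plane carries a Stokes basis, and that this basis consists of convergent series in equivariant K-theory with integer coefficients. Apart from countably many half-planes, the basis is unique and the bases of opposite half-planes are dual for the Euler form, see Theorem \ref{main}.

We then determine what remains of the description by exceptional bases. A generic half-plane can be widened if and only if the series terminate. In that case the basis is exceptional for the invariant part of the Euler form, and its Gram matrix is the Stokes matrix, see Theorem \ref{finite}. The set of directions in which a given basis is a Stokes basis is a union of components of a set defined by finitely many explicit inequalities. Crossing a simple wall of this set is a mutation, see Theorem \ref{walls}. In particular, the bases of \cite{TV} remain Stokes bases, uniformly, when $z$ grows proportionally to $s$ inside an explicit chamber, see Corollary \ref{TVrange}.

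One could hope that Stokes bases come from exceptional collections in all generic directions. We show that this fails for every $n\ge3$, on an open set of directions. There one coefficient of the Stokes basis contains the generating function of walks confined to an interval, see Theorem \ref{wild}. So infinite series cannot be avoided in Theorem \ref{main}, and its sectors cannot be widened. We do not determine all directions in which the series terminate, and our statements concern K-theory rather than the derived category.

For $n=2$ this regime was studied by exact WKB methods in \cite{FIMS}, where an equivariant Dubrovin conjecture suggested by H.\,Iritani is examined. In physics it is the $\C P^{n-1}$ model with twisted masses, see \cite{Do,BSY,GMN}. M.\,Kontsevich and Y.\,Soibelman \cite{KS2} attach analytic wall-crossing structures to closed holomorphic $1$-forms, a class which includes the equivariant mirror of $P^{n-1}$. Their comparison of the Betti and de Rham sides for $1$-forms is conjectural. Our conditions on series are their support and analyticity conditions \cite{KS1}, but we do not use their results.

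Our proofs start from the integral representations of \cite{TV}. The splitting of contours in Section \ref{sec exist} is in the spirit of the exact steepest descent method \cite{AKT} and the grade restriction rule \cite{HHP}. The gluing of bases by factorization adapts a classical argument for ordinary differential equations, cf.~\cite{BJL}.

The paper is organized as follows. Sections \ref{sec proj} and \ref{sec sol} fix notation and compute a pairing of solutions. In Section \ref{sec as} we define asymptotic bases along a ray, and in Section \ref{sec exist} we construct them. Section \ref{sec St} contains the main theorem. Section \ref{sec exc} treats exceptional bases and mutations, and Section \ref{sec wild} the Stokes bases that do not terminate.

\section{Projective space}\label{sec proj}

\subsection{Equivariant cohomology}
Throughout, $i=\sqrt{-1}$. Put $P(x)=\prod_a(x-z_a)$ and $\sigma=\sum_az_a$. The fiber at $z$ of the equivariant cohomology of $P^{n-1}$ is $H_z=\C[x]/(P)$. Quantum multiplication is given by $x*x^j=x^{j+1}$ for $j\le n-2$ and $x*x^{n-1}=x^n+p$. It is self-adjoint for the form $(f,g)=\sum_a\Res_{x=z_a}fg/P$. The weight function is
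\[
W(t)=(-1)^{n-1}\,\frac{P(t)-P(x)}{t-x}\in H_z .
\]
Its values at $n$ distinct points form a basis of $H_z$. Partial fractions give
\begin{equation}\label{WW}
\bigl(W(t),W(t')\bigr)=\frac{P(t)-P(t')}{t-t'} .
\end{equation}

\subsection{Equivariant K-theory}
Let $R=\Z[Z_1^{\pm1},\dots,Z_n^{\pm1}]$ and
\[
\K=K_T(P^{n-1})=R[X^{\pm1}]\Big/\Bigl(\prod_a(X-Z_a)\Bigr).
\]
This is a free $R$-module with basis $1,X,\dots,X^{n-1}$. For $\chi\in\Z^n$ we write $Z^\chi=\prod_aZ_a^{\chi_a}$. A bar denotes the substitution $Z^\chi\mapsto Z^{-\chi}$, and $g^\dagger$ is the transpose of the matrix $\bar g$. We use the sesquilinear Euler form
\[
A(f,g)=\sum_a\frac{f(Z_a^{-1},Z^{-1})\,g(Z_a,Z)}{\prod_{a'\ne a}(1-Z_{a'}/Z_a)} .
\]
By \cite[Lemma 2.1]{TV}, $A(X^j,X^k)$ is the complete symmetric polynomial of degree $k-j$ in $Z$ if $j\le k$, and is zero if $k<j<k+n$. For $n$-tuples $E',E$ we denote by $A(E',E)$ the matrix $(A(E'_j,E_k))$, and put $\Gram(E)=A(E,E)$.

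\section{Solutions of the joint system}\label{sec sol}

\subsection{Integral representations}
We fix $\log s$ and take $\log p=n\log s+\pi i(n-2)$. Our $s$ differs from that of \cite{TV} by a constant factor. Put $\Phi(t)=s^{nt}\prod_a\Gamma(z_a-t)$. In analytic formulas $X$ and $Z_a$ stand for $e^{2\pi it}$ and $e^{2\pi iz_a}$. For $Q\in\K$ and generic $z$ let
\[
\Psi_a=-\sum_{m\ge0}\Res_{t=z_a+m}\Phi W,\qquad
\Psi_Q=\sum_aQ(Z_a,Z)\,\Psi_a=\frac1{2\pi i}\int Q\,\Phi\,W\,dt .
\]
The contour comes from the right along a horizontal ray, goes clockwise around all poles, and returns along a horizontal ray. The integral shows that $\Psi_Q$ is entire in $(\log s,z)$. By \cite[Theorem 4.1]{TV}, it solves \eqref{joint}.

\subsection{Directions at infinity}
A \emph{marked point} $b$ is a point $(\log s,z)$ for which the equation $\prod_a(z_a-t)=s^n$ has simple roots, together with a numbering $t_1,\dots,t_n$ of the roots and a choice of
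\[
\ell_{ak}=\log\frac{z_a-t_k}{s},\qquad h_k=\Bigl(\sum_a\frac s{z_a-t_k}\Bigr)^{1/2}.
\]
Note that $h_k\neq0$ because $t_k$ is simple. Marked points form a complex manifold with local coordinates $(s,z)$. For $\kappa$ in the universal cover of $\C^\times$, the point $\kappa b$ has coordinates $(\kappa s,\kappa z)$, roots $\kappa t_k$, and the same $\ell_{ak},h_k$. Define
\begin{equation}\label{wV}
w_k=nt_k+\sum_az_a(\ell_{ak}-1),\qquad
V_k=(2\pi)^{(n-1)/2}\,s^{\sigma+(1-n)/2}\,h_k^{-1}\,W(t_k).
\end{equation}
We have $w_k(\kappa b)=\kappa w_k(b)$ and $\partial w_k/\partial z_a=\ell_{ak}$. By changing $\ell_{ak}$ and $h_k$ we can multiply $e^{w_k}V_k$ by any $\pm Z^\chi$.

The \emph{components} $I^{(j)}$ of a vector $I\in H_z$ are defined by $I=\sum_jI^{(j)}V_j$.

\subsection{Pairing of solutions}
\begin{lem}\label{pair}
For $f,g\in\K$ and any marked point $b$, we have
\[
A(f,g)=\sum_j\Psi_f^{(j)}(e^{-\pi i}b)\;\Psi_g^{(j)}(b).
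\]
\end{lem}

\begin{proof}
Identify $H_{-z}$ with $H_z$ by $x\mapsto-x$. Then the operator $x*$ at $e^{-\pi i}b$ becomes minus the operator $x*$ at $b$, and $W(-t)$ becomes $(-1)^{n-1}W(t)$. Hence $(\Psi_a(e^{-\pi i}b),\Psi_{a'}(b))$ does not depend on $s$. It equals $s^{n(z_{a'}-z_a)}$ times a power series in $s^n$, so for generic $z$ it vanishes if $a\ne a'$. For $a=a'$ the first residues and \eqref{WW} give
\[
e^{\pi inz_a}(-1)^{n-1}P'(z_a)\prod_{a'\ne a}\Gamma(z_a-z_{a'})\Gamma(z_{a'}-z_a)
=\frac{(2\pi i)^{n-1}e^{\pi i\sigma}}{\prod_{a'\ne a}(1-Z_{a'}/Z_a)} .
\]
Thus $(\Psi_f(e^{-\pi i}b),\Psi_g(b))=(2\pi i)^{n-1}e^{\pi i\sigma}A(f,g)$. On the other hand, \eqref{WW} and $P'(t_k)=(-s)^{n-1}h_k^2$ give $(V_j(e^{-\pi i}b),V_k(b))=(2\pi i)^{n-1}e^{\pi i\sigma}\delta_{jk}$.
\end{proof}

\section{Asymptotic bases}\label{sec as}

\subsection{Definition}
A \emph{cone at $b$} is a set $\{rb'\mid r>r_0,\ b'\in N\}$, where $N$ is a small ball around $b$. It is convex in the coordinates $(s,z)$. All limits and estimates \emph{at $b$} are taken at the points $rb'$ as $r\to+\infty$, uniformly for $b'$ in some neighborhood of $b$.

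\begin{defn}
Holomorphic solutions $I_1,\dots,I_n$ of \eqref{joint} on a cone at $b$ form an \emph{asymptotic basis at $b$} if $e^{-w_k}I_k^{(j)}\to\delta_{jk}$ at $b$.
\end{defn}

\subsection{Series}
Let $\La(b)$ be the set of formal series $\sum_\chi c_\chi Z^\chi$ for which there are $\eps,C>0$ such that
\[
|c_\chi|\le C^{1+|\chi|}\quad\text{and}\quad \chi\cdot\Im z\ge\eps|\chi|-C\qquad\text{whenever } c_\chi\ne0 .
\]
It is a ring, in which each coefficient of a product is a finite sum. Its elements converge on cones at $b$. Let $\La_\Z(b)$ be the subring of series with integer coefficients. If $z$ is real, then $\La_\Z(b)=R$.

A \emph{term} of a matrix of series is a nonzero summand $cZ^\chi$ of one of its entries. If the entry is $(j,k)$, the \emph{frequency} of the term is the function
\begin{equation}\label{freq}
\om=w_k-w_j-2\pi i\,\chi\cdot z .
\end{equation}
Frequencies add under multiplication and change sign under $\dagger$. Put $\tilde g_{jk}=e^{w_j-w_k}g_{jk}$. Then the term above contributes $ce^{-\om}$ to $\tilde g$.

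Let $G(b)$ be the set of matrices $g$ over $\La(b)$ such that all terms of $g-1$ have $\Re\om(b)>0$. For such $g$ there is $\eps>0$ with
\begin{equation}\label{supp}
\Re\om(b)\ge\eps(1+|\chi|)\quad\text{for all terms of } g-1 .
\end{equation}
Let $G_\Z(b)$ be the subset of matrices over $\La_\Z(b)$.

\begin{lem}\label{Fourier}
Let $g$ be a holomorphic matrix on a cone at $b$, independent of $s$ and $1$-periodic in each $z_a$. Then $\tilde g\to1$ at $b$ if and only if $g$ is, on a smaller cone, the sum of an element of $G(b)$. This element is unique.
\end{lem}

\begin{proof}
Inequality \eqref{supp} persists near $b$ with $\eps/2$ in place of $\eps$. This gives sufficiency.

Conversely, the Fourier coefficients $\int_{[0,1]^n}(gZ^{-\chi})(z+\theta)\,d\theta$ do not depend on $z$, by periodicity and convexity. The derivatives $\partial w_k/\partial z_a$ are bounded on the cone. Hence the terms of the Fourier series of $g-1$ satisfy $|c|\,e^{-r\Re\om(b')}\to0$, uniformly in the term and in $b'$ near $b$. Fixing $r$ gives the bound on the coefficients. Letting $r\to\infty$ gives $\Re\om(b')>0$. Taking $z'=z-i\delta\chi/|\chi|$ with a fixed small $\delta$ gives $\chi\cdot\Im z\ge\delta|\chi|-C$.
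\end{proof}

It follows that $G(b)$ is a group. So is $G_\Z(b)$, since $g^{-1}=\sum_{\nu\ge0}(1-g)^\nu$. Two bases of solutions of \eqref{joint} differ by a periodic matrix independent of $s$. This gives the next statement.

\begin{cor}\label{torsor}
If $I$ is an asymptotic basis at $b$, then the asymptotic bases at $b$ are exactly the bases $Ig$ with $g\in G(b)$. \qed
\end{cor}

Consider an $n$-tuple $E$ with $E_k=\sum_{m=0}^{n-1}c_{mk}X^m$ and $c_{mk}\in\La(b)$, and put $\Psi_{E_k}=\sum_mc_{mk}\Psi_{X^m}$. We say that $E$ is \emph{asymptotic at $b$} if the $\Psi_{E_k}$ form an asymptotic basis at $b$. We say that $E$ is \emph{integral at $b$} if $(c_{mk})\in GL_n(\La_\Z(b))$. For a given $E$ both conditions are open in $b$.

\begin{cor}\label{Apair}
If $E'$ is asymptotic at $e^{-\pi i}b$ and $E$ is asymptotic at $b$, then $A(E',E)\in G(b)$.
\end{cor}

\begin{proof}
By Lemma \ref{pair}, $e^{w_j-w_k}A(E'_j,E_k)\to\delta_{jk}$ at $b$. Apply Lemma \ref{Fourier}.
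\end{proof}

\section{Existence of asymptotic bases}\label{sec exist}

\begin{thm}\label{local}
For every marked point $b$ there is $E\in\K^n$ which is asymptotic and integral at $b$.
\end{thm}

By Corollary \ref{torsor}, every asymptotic basis at $b$ is then of the form $\Psi_E$ for a unique tuple $E$ with coefficients in $\La(b)$. The proof of the theorem occupies this section. We fix $b$, with coordinates $(s,z)$.

\subsection{Heights}
The rays $z_a+\R_{\ge0}$ are called \emph{cuts}. Their complement $D$ is simply connected. For a monomial $\mu=X^mZ^\chi$ we call $m$ its \emph{exponent}, and define its \emph{height} by
\[
U_\mu(t)=\Re\sum_a(z_a-t)\bigl(\log(z_a-t)-\log s-1\bigr)-2\pi(m\Im t+\chi\cdot\Im z),
\]
with the principal branch of $\log(z_a-t)$. This function is continuous on $\C$, and is harmonic and nonconstant on $D$. For $t=\xi+i\eta\in D$ we have
\begin{equation}\label{grad}
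\partial_\xi U_\mu=\log\bigl|s^n/P(t)\bigr|,\qquad
\partial_\eta U_\mu=\sum_a\arg(z_a-t)-n\arg s-2\pi m .
\end{equation}
Thus heights decrease to the right outside the compact set $\Omega=\{t\mid |P(t)|\le|s|^n\}$.

For a path $\gamma$ write $\int_\gamma Q$ for the integral of $Q\,\Phi\,W\,dt/2\pi i$ over $r\gamma$, taken at the point $rb'$. Estimates of vectors refer to their components. By Lagrange interpolation, $W(rt)=\sum_jL_j(t)W(rt_j)$ with polynomials $L_j$ depending on $b'$ but not on $r$. Stirling's formula then gives two facts.

\smallskip
(S1) Let $\gamma\subset D$ consist of compact arcs and horizontal rays going to the right. If $U_\mu<c$ on $\gamma$, then $\int_\gamma\mu=O(e^{rc})$ at $b$.

\smallskip
(S2) Let $\tau\notin\{z_1,\dots,z_n\}$. Put $\Pi_\tau=\prod(1-X/Z_a)$, the product over the indices $a$ whose cuts contain $\tau$. We have $(1-e^{-2\pi iv})\Gamma(v)=2\pi i\,e^{-\pi iv}/\Gamma(1-v)$. Hence, in the rescaled variable, $\Pi_\tau\Phi$ is holomorphic near $\tau$ and has there the Stirling asymptotics of $\Phi$ continued from above the cuts. In particular, if $U_\mu(\tau)<c$, then $\int_\gamma\mu\Pi_\tau=O(e^{rc})$ for all paths $\gamma$ in a small disc around $\tau$. The size of the disc depends only on $\tau$, the exponent of $\mu$, and a lower bound for $c-U_\mu(\tau)$.

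\subsection{Descent}
Let $\Delta=\prod(1-Z_a/Z_{a'})$, the product over the pairs with $\Im z_a>\Im z_{a'}$. Then $\Delta\to1$ at $b$. Fix $c\in\R$. Call a vector function \emph{reducible} if at $b$ it equals $\Psi_Q+O(e^{rc'})$ for some $Q\in\K[\Delta^{-1}]$ and $c'<c$. Reducible functions form a group.

For $t\in D$ let $J_\mu(t)=\int_\gamma\mu$, where $\gamma\subset D$ starts at the right, along a horizontal ray above all cuts, and ends at $t$. We extend $J$ additively to Laurent polynomials.

\begin{lem}\label{descent}
If $t\in D$ and $U_\mu(t)<c$, then $J_\mu(t)$ is reducible.
\end{lem}

\begin{proof}
Call a pair $(\mu,t)$ \emph{bad} if $t\in D$, $U_\mu(t)<c$, and $J_\mu(t)$ is not reducible. By (S1), a bad pair stays bad when $t$ moves along a path in $D$ on which $U_\mu<c$. Suppose that a bad pair exists. Let $M$ be a finite set of integers containing its exponent and all $m$ with $|2\pi m+n\arg s|\le n\pi$. We consider only bad pairs with exponents in $M$. Let $\mathcal R$ be a closed rectangle, with sides parallel to the axes, containing $\Omega$ in its interior.

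\smallskip
\emph{Step 1: we may assume $t\in\mathcal R$.} Suppose that the horizontal ray going right from $t$ misses $\Omega$. By (S1), adding this ray to the path changes $J_\mu(t)$ by $O(e^{rc'})$ with $c'<c$. The resulting integral is $-\sum\mu(Z_a,Z)\Psi_a$, summed over the $a$ with $\Im z_a>\Im t$. Split $\prod_a(X-Z_a)$ into two factors according to this condition. Their resultant is invertible in $R[\Delta^{-1}]$. By the Chinese remainder theorem the sum equals $\Psi_Q$ with $Q\in\K[\Delta^{-1}]$, so the pair is not bad.

Hence for a bad pair $t$ lies in $\mathcal R$ or directly to the left of it. In the second case we move $t$ to the right until it reaches $\mathcal R$. This lowers the height.

\smallskip
\emph{Step 2: the heights of bad pairs are bounded below.} From $t\in\mathcal R\cap D$ go left to the boundary of $\mathcal R$, then up to its top side, then right to infinity. This path lies in $D$. Since $M$ is finite, on this path $U_\mu\le U_\mu(t)+C$, with $C$ independent of $\mu$ and $t$. By (S1), a bad pair has $U_\mu(t)\ge c-C$.

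\smallskip
\emph{Step 3: the infimum can be lowered.} Let $c_0<c$ be the infimum of the heights of bad pairs. Choose bad pairs $(\mu_\nu,\tau_\nu)$ with a common exponent $m$, with $\tau_\nu\to\tau\in\mathcal R$, and with heights tending to $c_0$. Then $U_{\mu_\nu}(\tau)\to c_0$. The differences $U_{\mu_\nu}(t)-U_{\mu_\nu}(\tau)$ do not depend on $\nu$. We work in a disc $N$ around $\tau$, independent of $\nu$ and so small that all heights used below stay less than $c$ on $N$. It suffices to find, for large $\nu$, a bad pair of height at most $U_{\mu_\nu}(\tau)-\delta$, with $\delta>0$ independent of $\nu$.

If $\tau\in D$, we move to a lower point of $N$, which exists by the minimum principle. If $\tau=z_a$, then $\partial_\xi U_{\mu_\nu}\ge1$ near $\tau$, and we move $\tau_\nu$ to the left by a fixed small distance. This does not leave $D$.

In the remaining case $\tau$ is an interior point of $d\ge1$ cuts, counted with multiplicity. They divide $N$ into open half-discs $N^+$ above and $N^-$ below. Say that an exponent \emph{descends} on $N^\pm$ if the height of a monomial with this exponent takes on $N^\pm$ a value smaller than at $\tau$. Let $\partial_\eta^\pm U$ be the one-sided derivatives at $\tau$.

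An exponent descends on $N^+$ if $\partial_\eta^+U\le0$, and on $N^-$ if $\partial_\eta^-U\ge0$. Indeed, $U$ extends from each half-disc to a nonconstant harmonic function on $N$. If its gradient at $\tau$ is nonzero, the claim is clear. Otherwise the leading Taylor term of $U-U(\tau)$ is a harmonic polynomial of degree at least $2$, which takes negative values in every half-plane.

By \eqref{grad}, $\partial_\eta^+U=\partial_\eta^-U-2\pi d$. So every exponent descends on at least one side. Moreover, there are $d$ consecutive exponents with $0\le\partial_\eta^-U\le2\pi d$. They descend on both sides and belong to $M$.

Division by $\Pi_\tau$ gives $\mu_\nu=\alpha\Pi_\tau+\beta$, where $\beta$ involves only these $d$ exponents. Here $\alpha/\mu_\nu$ and $\beta/\mu_\nu$ are independent of $\nu$. They are integer Laurent polynomials in the ratios $X/Z_a$ occurring in $\Pi_\tau$. So all monomials of $\alpha$ and $\beta$ have the same height at $\tau$ as $\mu_\nu$. For $t^\pm\in N^\pm$, the difference $J_{\alpha\Pi_\tau}(t^+)-J_{\alpha\Pi_\tau}(t^-)$ is the integral over the segment from $t^-$ to $t^+$, since $\Pi_\tau$ removes the poles on the cuts through $\tau$. By (S2) it is reducible. Therefore
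\begin{equation}\label{cross}
J_{\mu_\nu}(t^+)-J_{\mu_\nu}(t^-)-J_\beta(t^+)+J_\beta(t^-)\quad\text{is reducible.}
\end{equation}
Passing to a subsequence, assume that $\tau_\nu\in N^+$; the other side is treated in the same way. If $m$ descends on $N^+$, we move $\tau_\nu$ to a lower point. Otherwise $m$ descends on $N^-$. By \eqref{cross}, either $(\mu_\nu,t^-)$ is bad, or a monomial of $\beta$ is bad at $t^+$ or at $t^-$. In each case the exponent descends on the side in question, and we move to a lower point. Only finitely many exponents occur, so $\delta$ is independent of $\nu$. This contradicts the definition of $c_0$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Fix $k$. Put $\tau=t_k(b)$ and $c=\Re w_k(b)$. Let $\ell_a(t)=\log(z_a-t)-\log s$ near $\tau$, continued from above if $\tau$ lies on a cut. Then $\sum_a\ell_a(\tau)=2\pi im$ for an integer $m$. By (S2), the Stirling asymptotics of $X^m\Pi_\tau\Phi$ is
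\[
(2\pi)^{n/2}s^{\sigma-n/2}\,e^{-\sum_a\ell_a/2}\,e^{S},\qquad
S(t)=\sum_a(z_a-t)(\ell_a(t)-1)+2\pi imt .
\]
We have $S'(\tau)=0$, $S''(\tau)=h_k^2/s$, and $S(\tau)=w_k-2\pi i\,\chi\cdot z$ for some $\chi\in\Z^n$.

Choose a short non-horizontal segment $[t^-,t^+]$ through $\tau$ on which $\Re S$ has a nondegenerate maximum at $\tau$. Let $Q=\pm Z^\chi X^m\Pi_\tau$. For $b'$ near $b$ we bend the segment slightly so that it passes through $t_k(b')$. With the proper choice of sign, Laplace's method gives
\[
J_Q(t^+)-J_Q(t^-)=\int_{[t^-,t^+]}Q=e^{w_k}\Bigl(V_k+\sum_jo(1)V_j\Bigr)\quad\text{at } b.
\]
At $t^\pm$ the largest height of a monomial of $Q$ is $\Re(S(t^\pm)+2\pi i\,\chi\cdot z)<c$. By Lemma \ref{descent}, the left side equals $\Psi_{E_k}+O(e^{rc'})$ with $E_k\in\K[\Delta^{-1}]$ and $c'<c$. Since $\Delta\to1$, we may multiply $E_k$ by a power of $\Delta$. This gives $E\in\K^n$ asymptotic at $b$.

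In the same way we obtain $E'\in\K^n$ asymptotic at $e^{-\pi i}b$. By Corollary \ref{Apair}, $A(E',E)\in G_\Z(b)$. This matrix is a matrix over $R$ times the coefficient matrix of $E$. Hence $E$ is integral at $b$. \qed

\section{Stokes bases}\label{sec St}

\subsection{Main theorem}
\begin{defn}
Let $b$ be a marked point and $\mathcal J\subset\R$ an interval. An $n$-tuple $E$, with formal series as coefficients, is a \emph{Stokes basis on $\mathcal J$ at $b$} if it is asymptotic at $e^{i\phi}b$ for every $\phi\in\mathcal J$. It is \emph{integral} if it is integral at all these points.
\end{defn}

By the observation after Theorem \ref{local}, this is the same as one basis of solutions which is asymptotic along the whole arc of directions. By Corollary \ref{torsor}, two Stokes bases on $\mathcal J$ differ by a matrix $g\in G(e^{i\phi}b)$ for each $\phi\in\mathcal J$. This matrix of series is locally constant in $\phi$, hence independent of $\phi$. The same is true of the inverse of the coefficient matrix of a Stokes basis.

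We call $b$ \emph{resonant} if some frequency \eqref{freq} takes at $b$ a nonzero purely imaginary value. For any $b$, only countably many of the points $e^{i\phi}b$ are resonant. Since $b$ may be rotated, we consider only one interval of length $\pi$.

\begin{thm}\label{main}
At every marked point $b$ there is an integral Stokes basis $E$ on $(-\pi,0)$. If $b$ is not resonant, then $E$ is the only Stokes basis on $(-\pi,0)$, and the Stokes basis $E'$ on $(-2\pi,-\pi)$ satisfies $A(E'_j,E_k)=\delta_{jk}$.
\end{thm}

\subsection{Factorization}
\begin{lem}\label{factor}
Let $-\pi<\psi<0$ and $g\in G_\Z(e^{i\psi}b)$. Then $g=g_-g_+$, where
\[
g_-\in G_\Z(e^{i\phi}b)\ \text{ for }-\pi<\phi\le\psi,\qquad
g_+\in G_\Z(e^{i\phi}b)\ \text{ for }\psi\le\phi<0 .
\]
\end{lem}

\begin{proof}
Write $g=1+f$. The terms of $f$ satisfy $\Re(e^{i\psi}\om(b))\ge\eps(1+|\chi|)$. Consider all matrices of series whose terms satisfy this inequality and for which the norm $\sum|c|\,e^{-r\Re(e^{i\psi}\om(b))}$ is finite. They form a Banach algebra, and $\|f\|<1/2$ if $r$ is large. The algebra is the direct sum of two subalgebras, given by $\Re\om(b)\le0$ and by $\Re\om(b)>0$. Let $\pi_+$ be the projection onto the second.

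The equation $y=-\pi_+(f+fy)$ has a solution with $\|y\|<1$, obtained by iteration. Put $g_-=g(1+y)$ and $g_+=(1+y)^{-1}$. Then $g_--1$ and $g_+-1$ lie in the first and the second subalgebra, respectively. Each coefficient of $g_\pm$ is a finite sum of integers. Finiteness of the norm gives an exponential bound on the coefficients.

For $-\pi<\phi\le\psi$ we have $e^{i\phi}=\alpha e^{i\psi}-\beta$ with $\alpha>0$ and $\beta\ge0$. So the terms of $g_--1$ satisfy $\Re(e^{i\phi}\om(b))\ge\alpha\eps(1+|\chi|)$. For $g_+$ use $e^{i\phi}=\alpha e^{i\psi}+\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{local} and compactness, there are $-\pi=\phi_0<\dots<\phi_m=0$ and integral Stokes bases $B^\nu$ on $[\phi_\nu,\phi_{\nu+1}]$. Suppose that $E$ is an integral Stokes basis on $(-\pi,\phi_\nu]$, where $0<\nu<m$. For $\nu=1$ we take $E=B^0$. Then $B^\nu=Eg$ with $g\in G_\Z(e^{i\phi_\nu}b)$. Factor $g$ by Lemma \ref{factor}. The tuple
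\[
Eg_-=B^\nu g_+^{-1}
\]
is asymptotic and integral for $-\pi<\phi\le\phi_\nu$ by the left side. By the right side it is so for $\phi_\nu\le\phi\le\phi_{\nu+1}$, $\phi<0$. Induction proves existence.

Suppose that a matrix $g$ lies in $G(e^{i\phi}b)$ for all $\phi\in(-\pi,0)$. Then the terms of $g-1$ have $\om(b)\in i\R_{>0}$, so $g=1$ if $b$ is not resonant. Applying this to the transition matrix of two Stokes bases gives uniqueness. Applying it to $A(E',E)$, by Corollary \ref{Apair}, gives duality. \qed

\section{Exceptional bases and mutations}\label{sec exc}

\subsection{Closed half-planes}
A Stokes basis on $[-\pi,0]$ is also a Stokes basis on a slightly larger open interval. This is the kind of basis constructed in \cite{TV}.

\begin{thm}\label{finite}
\emph{(i)} A Stokes basis $E$ on $[-\pi,0]$, if it exists, is unique and is a basis of $\K$ over $R$. We have $\Gram(E)\in G(b)$. There is a Stokes basis $E^+$ on $[0,\pi]$, and $E=E^+\Gram(E)$.

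\emph{(ii)} Let $b$ be non-resonant. The Stokes basis on $(-\pi,0)$ is a Stokes basis on $[-\pi,0]$ if and only if it lies in $\K^n$.
\end{thm}

The condition $\Gram(E)\in G(b)$ is exceptionality in the following sense. Let $A_0$ be the constant term of $A$. The classes $Z^\chi E_k$ form a $\Z$-basis of $\K$. Order them by the growth rates $\Re(w_k+2\pi i\,\chi\cdot z)$. Then the matrix of $A_0$ is upper triangular with ones on the diagonal. For $z=0$ this is exceptionality in the sense of \cite{TV}.

\begin{proof}
(i) The intersection $\La(b)\cap\La(e^{-\pi i}b)$ consists of Laurent polynomials. So the coefficient matrix of $E$ and its inverse have Laurent polynomial entries. Also $G(b)\cap G(e^{-\pi i}b)=\{1\}$, which gives uniqueness. After a small rotation $b$ becomes non-resonant and $E$ is still a Stokes basis, so $E$ is integral by Theorem \ref{main}. Corollary \ref{Apair} gives $\Gram(E)\in G(b)$.

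Define $E^+\in\K^n$ by $A(E,E^+)=1$. Then $E=E^+\Gram(E)$. Let $0\le\phi\le\pi$, and let $B$ be asymptotic at $e^{i\phi}b$. Then $B=E^+A(E,B)$ and $A(E,B)\in G(e^{i\phi}b)$. So $E^+$ is asymptotic at $e^{i\phi}b$.

(ii) Necessity follows from (i). Let $E\in\K^n$ be the Stokes basis on $(-\pi,0)$, and let $B$ be asymptotic and integral at $b$. Then $E=Bg$ with $g$ over $\La(b)$, and $g\in G(e^{i\phi}b)$ for small $\phi<0$. So the terms of $g-1$ have $\om(b)\ne0$ and $\Re\om(b)\ge0$. Since $b$ is not resonant, $g\in G(b)$. The end $\phi=-\pi$ is treated in the same way.
\end{proof}

\begin{lem}\label{ends}
If $E\in\K^n$ is asymptotic at $b$ and at $e^{-\pi i}b$, then $E$ is a Stokes basis on $[-\pi,0]$.
\end{lem}

\begin{proof}
Let $F$ be an integral Stokes basis on $(-\pi,0)$. Then $E=Fg$, where $g$ does not depend on $\phi$. We have $g\in G(e^{i\phi}b)$ for $\phi$ near either end of $(-\pi,0)$. Inequality \eqref{supp} is preserved by positive linear combinations of the numbers $e^{i\phi}$. So $g\in G(e^{i\phi}b)$ for all $\phi$ in between.
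\end{proof}

\subsection{Chambers and walls}
Let $E$ be a basis of $\K$ over $R$. Let $\mathcal S(E)$ be the set of marked points at which $E$ is a Stokes basis on $[-\pi,0]$. It is open by Lemma \ref{ends}. It is contained in the set
\[
\mathcal O(E)=\{\,b\mid \Re\om(b)>0\text{ for all terms of }\Gram(E)-1\,\},
\]
which is given by finitely many inequalities.

\begin{thm}\label{walls}
\emph{(i)} The set $\mathcal S(E)$ is a union of connected components of $\mathcal O(E)$.

\emph{(ii)} Let $b$ lie in the closure of $\mathcal S(E)$. Suppose that exactly one term of $\Gram(E)-1$ has $\Re\om(b)=0$. Suppose that this term $cZ^\chi$ lies in an entry $(j,k)$ with $j\ne k$, and that $\om(b)\ne0$. Then at all $b'$ near $b$ with $\Re\om(b')<0$ there is a Stokes basis on $[-\pi,0]$. It is obtained from $E$ by the mutation
\[
E_k\mapsto E_k-cZ^\chi E_j\ \text{ if }\Im\om(b)>0,\qquad
E_j\mapsto E_j-cZ^{-\chi}E_k\ \text{ if }\Im\om(b)<0 .
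\]
\end{thm}

\begin{proof}
Let $b$ lie in the closure of $\mathcal S(E)$. In this proof frequencies are evaluated at $b$ unless another point is indicated. Let $N$ be the sum of the terms of $\Gram(E)-1$ with $\Re\om=0$. For (i) we must show that $N=0$ implies $b\in\mathcal S(E)$.

For $\phi\in[-\pi,0]$ choose $B$ asymptotic and integral at $e^{i\phi}b$, and write $E=Bg$. The matrices $g^{\pm1}$ belong to $G(e^{i\phi}b')$ for $b'\in\mathcal S(E)$ near $b$. So their terms have $\Re(e^{i\phi}\om)\ge0$. Let $g_\phi$ be the sum of the terms of $g$ for which equality holds. Taking this part is multiplicative. Hence $g_\phi\in GL_n(R)$, and $g_\phi$ does not depend on $B$. The basis $E$ is asymptotic at $e^{i\phi}b$ exactly when $g_\phi=1$.

The same $B$ serves for nearby $\phi$, so the inequalities hold for nearby $\phi\in[-\pi,0]$ as well. For $-\pi<\phi<0$ it follows that all terms of $g_\phi$ have $\om=0$, and that $g_\phi=u$ does not depend on $\phi$. For $\phi=0$ and $\phi=-\pi$ it follows that the terms of $g_\phi^{\pm1}$ have $\om\in i\R_{\ge0}$, and that the terms of $g_\phi$ with $\om=0$ sum to $u$.

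Express $\Gram(E)$ through the bases $B$ at the two ends, and take the terms with $\Re\om=0$. By Corollary \ref{Apair} we get
\begin{equation}\label{wallid}
1+N=g_{-\pi}^\dagger\,g_0 .
\end{equation}
Suppose that $N=0$, or that $N$ is one term with $\Im\om>0$. The terms of $g_{-\pi}^\dagger$ have $\om\in i\R_{\le0}$, and those of $(1+N)g_0^{-1}$ have $\om\in i\R_{\ge0}$. Hence $g_{-\pi}=u$. The terms of \eqref{wallid} with $\om=0$ give $u^\dagger u=1$. So the squares of the coefficients in each column of $u$ sum to $1$. The diagonal entries of $u$ have constant term $1$, because $g\in G(e^{i\phi}b')$. Therefore $u=1$ and $g_0=1+N$. For $N=0$ this proves (i).

If $N\ne0$, then $N^2=0$. So $E(1-N)$ is asymptotic at $b$, and $E$ is asymptotic at $e^{-\pi i}b$. Both facts persist at $b'$, where also $1-N\in G(e^{-\pi i}b')$. By Lemma \ref{ends}, $E(1-N)$ is the Stokes basis at $b'$.

If $\Im\om<0$, the same argument with the ends exchanged gives $g_0=1$ and $g_{-\pi}=1+N^\dagger$. The Stokes basis at $b'$ is then $E(1-N^\dagger)$.
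\end{proof}

\subsection{The case of fixed $z$}
Let $E$ be one of the exceptional bases $Q_k'$, $Q_k''$ of \cite[Section 6]{TV}. By \cite[Theorem 7.1]{TV}, there is a closed half-plane in the variable $s$ such that, on its boundary rays and for fixed generic $z$,
\begin{equation}\label{TVas}
\Psi_{E_j}\sim\frac{(2\pi)^{(n-1)/2}}{\sqrt n}\,e^{-n\zeta_js}\,(\zeta_js)^{\sigma+(1-n)/2}\,W(-\zeta_js),\qquad s\to\infty .
\end{equation}
Here $\zeta_j$ are the $n$-th roots of unity with suitable arguments, and the numbers $\Re(\zeta_js)$ are distinct on the boundary rays. Let $b_0=(s,0)$ be such that these rays pass through $b_0$ and $e^{-\pi i}b_0$, and the half-plane corresponds to $[-\pi,0]$. Mark $b_0$ by $t_j=-\zeta_js$ and $\ell_{aj}=\log\zeta_j$. With the proper sign of $h_j$, the right side of \eqref{TVas} is the leading term of $e^{w_j}V_j$ for fixed $z$.

\begin{cor}\label{TVrange}
The point $b_0$ lies in $\mathcal O(E)$. The basis $E$ is a Stokes basis on $[-\pi,0]$ at every point of the component of $\mathcal O(E)$ containing $b_0$, and at no point outside $\mathcal O(E)$. In particular, there is $c>0$ such that $\Psi_{E_j}\sim e^{w_j}V_j$ uniformly for $s\to\infty$ in the half-plane and $|z|\le c|s|$.
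\end{cor}

\begin{proof}
At either boundary ray write $E=Bg$ with $B$ asymptotic and integral. Since $z=0$, the matrix $g$ is over $R$. Comparison with \eqref{TVas} gives $g_{jj}=1$, and $g_{jk}=0$ if $\Re w_j>\Re w_k$. So $E$ is asymptotic at both rays. Apply Lemma \ref{ends} and Theorem \ref{walls}.
\end{proof}

\section{Stokes bases that do not terminate}\label{sec wild}

\subsection{Statement}
\begin{thm}\label{wild}
Let $n\ge3$. There is a nonempty open set $\mathcal U$ of marked points with the following properties.

\emph{(i)} At every non-resonant $b\in\mathcal U$, the first element of the Stokes basis on $(-\pi,0)$ is not in $\K$. One of its coefficients in a suitable basis of $\K$ contains the infinite series \eqref{walks}.

\emph{(ii)} At no $b\in\mathcal U$ is there a Stokes basis on $[-\pi,0]$.
\end{thm}

By (ii), for $b\in\mathcal U$ the Stokes bases on the intervals $(\phi-\pi,\phi)$ are pairwise distinct for small $\phi$. In this sense the Stokes rays are dense.

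\subsection{A real direction}
Let $q_*=\frac1n(1-\frac1n)^{n-1}$, and let $q<q_*$ be close to $q_*$. Let $b_1$ be given by
\[
z=(0,1,\dots,1),\qquad n\log s=\log q-\pi i .
\]
The roots $t_k$ solve $t(1-t)^{n-1}=q$ and are simple. Two of them are real and close to $1/n$. We number them so that $t_2<1/n<t_1$. Put
\[
e_1=1-X/Z_1,\qquad e_2=1 .
\]

\begin{lem}\label{order}
At $b_1$ we have $\Re w_1<\Re w_2<\Re w_k$ for all $k\ge3$.
\end{lem}

\begin{proof}
On the real axis all monomials have the same height $U$, and $U(t_k)=\Re w_k$ for $k=1,2$. By \eqref{grad}, $U$ increases on $[0,t_2]$ and decreases on $[t_2,t_1]$. This gives the first inequality.

Up to a common constant, $\Re w_k$ is the value at $t_k$ of $v=n\Re t+(n-1)\log|1-t|$. By continuity, it suffices to show for $q=q_*$ that $v$ is larger at the simple roots than at the double root $1/n$.

On the circle $|t|=1/n$ we have $|t(1-t)^{n-1}|\ge q_*$, with equality only at $1/n$. By Rouch\'e's theorem, for $q<q_*$ the only root inside the circle is $t_2$. So for $q=q_*$ the simple roots have $|t|>1/n$.

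Put $\alpha=|t|$ and $\beta=|1-t|$. Then $\alpha\beta^{n-1}=q_*$ and $v=\frac n2(1+\alpha^2-\beta^2)+(n-1)\log\beta$. Along the curve $\alpha\beta^{n-1}=q_*$ we have
\[
\beta\,\frac{dv}{d\beta}=n-1-n\bigl((n-1)\alpha^2+\beta^2\bigr)\le(n-1)\bigl(1-(\alpha+\beta)^2\bigr)\le0 ,
\]
by the Cauchy--Schwarz inequality and the inequality of the means. Equality holds only at $\alpha=1/n$. So $v$ is strictly increasing in $\alpha$.
\end{proof}

\begin{lem}\label{ebasis}
For a suitable marking, $e_1,e_2$ extend to a basis $e=(e_1,\dots,e_n)$ of $\K$ over $R$ which is asymptotic at $b_1$.
\end{lem}

\begin{proof}
On the line $\Re t=t_1$ and for $\eta>0$, formula \eqref{grad} gives
\[
\partial_\eta U_1=\arctan\frac{\eta}{t_1}-(n-1)\arctan\frac\eta{1-t_1}<0 .
\]
The inequality holds because $t_1>1/n$ and $\arctan$ is concave on $\R_{\ge0}$. Also $U_X(t)=U_1(t)-2\pi\eta=U_1(\bar t)$. So on this line the heights of $1$ and $X$ are at most $\Re w_1$.

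The function $e_1\Phi$ has no poles on the cut from $z_1$. So $\Psi_{e_1}$ is the integral over a long segment of this line and two horizontal rays missing $\Omega$. By (S1) and (S2), $\Psi_{e_1}=O(e^{rc})$ for every $c>\Re w_1$. For $\Psi_{e_2}$ we insert into this contour a thin loop around $[0,t_1]$, where $U\le\Re w_2$. So $\Psi_{e_2}=O(e^{rc})$ for every $c>\Re w_2$.

Let $B$ be asymptotic and integral at $b_1$. Since $z$ is real, $B$ is a basis of $\K$ over $R$. If $f=\sum_jg_jB_j$ and $\Psi_f=O(e^{rc})$, then $g_je^{w_j}=O(e^{rc})$. At the points $(rs,rz+\theta)$, $\theta\in[0,1]^n$, the variable $Z$ covers the unit torus. Hence $g_j=0$ whenever $\Re w_j>c$.

By Lemma \ref{order}, $e_1\in RB_1$ and $e_2\in RB_1+RB_2$. The classes $e_1,e_2$ span a direct summand of $\K$. So the coefficients of $B_1$ in $e_1$ and of $B_2$ in $e_2$ are units $\pm Z^\chi$. After a change of marking both equal $1$. Then $(e_1,e_2,B_3,\dots,B_n)$ lies in $B\,G(b_1)$.
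\end{proof}

Put $f=Z_1/Z_2+\dots+Z_1/Z_n$. From $A(1,X)=\sum_aZ_a$ and $A(X,1)=0$ we get
\begin{equation}\label{gram2}
A(e_1,e_1)=1-\bar f,\qquad A(e_2,e_1)=-\bar f,\qquad A(e_1,e_2)=A(e_2,e_2)=1 .
\end{equation}

\subsection{Proof of Theorem \ref{wild}}
For $b$ near $b_1$ put $\deg Z^\chi=2\pi\,\chi\cdot\Im z$ and $d_j=\Re(w_j-w_1)$. By Lemmas \ref{order} and \ref{ebasis}, there are $\delta>0$ and a neighborhood of $b_1$ in which the following hold:
\begin{itemize}
\item $e$ is asymptotic;
\item $d_2>2\delta$, and $d_j>d_2+2\delta$ for $j\ge3$;
\item all monomials of $f$ and of $\Gram(e)$ have $|\deg|<\delta$;
\item $\Re z_a>\Re z_1$ for $a\ge2$.
\end{itemize}
Let $\mathcal U$ be the part of this neighborhood where $\Im z_2<\Im z_1<\Im z_3$.

Let $b\in\mathcal U$ be non-resonant, and let $E$ be the Stokes basis on $(-\pi,0)$. Write $E=eg$. Then $g\in G(e^{i\phi}b)$ for small $\phi<0$. By Corollary \ref{Apair}, $A(E,e)\in G(e^{i\phi}b)$ for small $\phi>0$. Since $b$ is not resonant, all terms of $g-1$ and of $A(E,e)-1$ have $\Re\om(b)>0$.

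Write $E_1=\sum_ju_je_j$ and $v_k=\overline{A(E_1,e_k)}$. The last statement gives, for all monomials of the series involved,
\[
\deg(u_1-1)>0,\qquad \deg u_j>d_j\ \ (j\ge2),\qquad \deg(v_1-1)<0,\qquad\deg v_2<d_2 .
\]
By \eqref{gram2}, modulo monomials of degree greater than $d_2+\delta$,
\[
v_2\equiv u_1+u_2,\qquad v_1\equiv u_1-f(u_1+u_2).
\]
Let $u$ be the part of $u_1$ of degree less than $d_2$. The first congruence gives $u_1+u_2\equiv u$. The second then shows that $v_1$ and $u-fu$ agree in degrees less than $d_2$. Hence
\[
u=1+[fu],
\]
where the bracket keeps the monomials with degree in $(0,d_2)$.

The series $u$ lies in $\La(e^{-\pi i/2}b)$, so $-\chi\cdot\Re z$ is bounded below on its monomials. Multiplication by $f$ raises this quantity by at least a fixed positive amount. So $u$ is obtained by iterating the equation:
\begin{equation}\label{walks}
u=\sum_{m\ge0}\ \sum_{a_1,\dots,a_m}\frac{Z_1^m}{Z_{a_1}\cdots Z_{a_m}} .
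\end{equation}
The inner sum is over the sequences in $\{2,\dots,n\}$ such that
\[
0<2\pi\sum_{\nu=1}^l\Im(z_1-z_{a_\nu})<d_2\qquad\text{for all } l=1,\dots,m .
\]
The step $a=2$ is positive, the step $a=3$ is negative, and both are shorter than $d_2/2$. Take the first when the current position is at most $d_2/2$, and the second otherwise. This gives admissible sequences of every length. All summands have coefficient $+1$, so \eqref{walks} is infinite. Thus $u_1\notin R$, which proves (i).

A Stokes basis on $[-\pi,0]$ at a point of $\mathcal U$ would remain one at nearby non-resonant points. By Theorem \ref{finite} it would lie in $\K^n$, contrary to (i). This proves (ii). \qed

\begin{rem}
The condition $n\ge3$ is necessary. Let $b$ be non-resonant, and let $E$ be the Stokes basis on $(-\pi,0)$. Translate all $z_a$ and $x$ by $\theta$. This multiplies $e^{w_k}$ by $e^{2\pi im_k\theta}$, where $2\pi im_k=\sum_a\ell_{ak}$. For $Q$ homogeneous of degree $d$ in $X,Z$, it multiplies the components of $\Psi_Q$ by $e^{2\pi id\theta}$. Averaging over $\theta\in[0,1]$ and using uniqueness, we see that $E_k$ is homogeneous of degree $m_k$.

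Comparing $E$ with the bases of Theorem \ref{local} at $b$ and at $e^{-\pi i}b$ shows that $\chi\cdot\Im z$ is bounded on the monomials of $E$. For $n=2$ and $\Im z_1\ne\Im z_2$ this forces $E\in\K^2$. If $\Im z_1=\Im z_2$, non-resonance gives $z_1=z_2$, and then homogeneous elements of $\La(e^{-\pi i/2}b)$ are Laurent polynomials. So for $n=2$ the series terminate at every non-resonant point.
\end{rem}

\end{document}
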